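# COMPLETE RULES FOR INDEPENDENCE WITHIN STRATA ON CAUSAL DIRECTED ACYCLIC GRAPHS

Claude

*Autonomous unpublished manuscript*

Knowledge of causal mechanisms can make variables independent within a stratum even though they are not $d$-separated. A graphical criterion and a system of rules are shown to be sound and complete for these independencies. The result covers tree-structured and labeled Bayesian networks and sufficient causation structures with background causes. The decision problem is coNP-complete, and it reduces to ordinary $d$-separation under monotonicity. Fully deterministic structures also have complete rules, but no efficiently checkable path criterion unless the polynomial hierarchy collapses. The completeness theory does not carry over to the identification of causal effects. That problem is hard for the universal theory of the reals, and the existing calculus for it is incomplete.

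**1. Introduction.** The conditional independencies implied by a directed acyclic graph are fully understood. They are those given by $d$-separation, they follow from one local statement per node by the semigraphoid rules, and almost no distribution has any others [8, 11, 22]. An investigator who knows something about mechanisms, however, knows more than the graph shows. A cause may act only in the presence of a second factor, or only through one of several sufficient causes [14]. Such knowledge produces independencies that hold in some strata and fail in others. It has been represented by multinets [7], trees [2], labeled graphs [13], staged trees [17] and graphs with nodes for sufficient causes [21].

The corresponding completeness theory has been missing. Boutilier et al. [2] delete the edges that vanish in a stratum and then apply $d$-separation. Their criterion is sound but not complete. VanderWeele and Robins [21] apply $d$-separation after adding sufficient cause nodes. They close by asking for a sound and complete system of rules for independence within strata, and for algorithms that find all such independencies. Corander et al. [3] showed that the problem is coNP-hard for labeled graphs and gave sound rules, leaving completeness open. Tikka, Hyttinen and Karvanen [18] extended the do-calculus to labeled graphs, again without a completeness theorem.

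This paper takes up all three questions. Theorem 1 shows that an independence is implied by the mechanisms exactly when a certain separation condition holds, and exactly when it follows from local statements by four rules. The rules are the semigraphoid rules, reasoning by cases, and the observation of [21] that conditioning on the absence of an outcome conditions on each of its sufficient causes. The local statements must be chosen correctly, since those attached to single edge labels do not suffice. Theorem 2 settles the computational complexity, and Theorem 3 treats deterministic mechanisms. Theorem 4 answers the question about identification in the negative.

The closest earlier result is a factorization theorem for functions of independent variables. It is due to Miklau and Suciu [12] in database theory and, in the form used here, to Garrabrant [5]; see also [6]. It characterizes independence by a product decomposition of the whole sample space. We state it as Lemma 1 and use it for one of the implications in Theorem 1. The passage from that decomposition to paths on the graph, and from paths to derivations that mention no error terms, is what is new in that theorem.

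Two small examples show what a complete criterion must do. Let $E$ and $W$ be independent binary causes, let the $A_i$ and $A_i'$ be independent co-causes, and write $\overline W=1-W$. Suppose first that
$$M=A_0\vee A_1EW,\qquad D=A_0'\vee A_1'M\overline W.$$
Neither edge of the path $E\to M\to D$ can be deleted, yet $E$ and $D$ are independent. The first edge operates only when $W=1$ and the second only when $W=0$. Suppose instead that
$$D=A_0\vee A_1E\overline W,\qquad D'=A_0'\vee A_1'\overline EW.$$
There are no values of $(E,W)$ at which one of these two variables has an operating edge into both $D$ and $D'$, yet $D$ and $D'$ are dependent. The correct rule accounts for both examples. All edges on one *directed* stretch of a connecting path must operate in the same circumstances, while different stretches may operate in different circumstances.

Section 2 gives the definitions and Section 3 proves the completeness theorem. Section 4 concerns algorithms and earlier systems of rules. Section 5 concerns deterministic mechanisms, Section 6 concerns identification, and Section 7 lists some remaining questions.

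**2. Basic definitions and concepts.** Every variable takes finitely many values, and at least two. We identify a node with its variable and list the nodes so that parents precede children. A *configuration* assigns a value to every node.

DEFINITION 1. A *diagram* is a directed acyclic graph in which each node $v$ has a *stage* $s_v$, a function of the values of its parents, and is of one of two kinds.

(a) A *free node* has an arbitrary distribution within each stage. Equivalently, $v=\epsilon_v(s_v)$, where $\epsilon_v$ is a random function from stages to values, with an arbitrary law.

(b) A *sufficient-cause node* is binary, with
$$v=A_0P_0\vee A_1P_1\vee\cdots\vee A_kP_k,\qquad s_v=(P_1,\ldots,P_k).$$
Here $P_0\equiv1$, and each other $P_i$ is a conjunction of conditions $u=y$ on distinct parents $u$. The binary co-causes $A_i$ are divided into groups, and each group has an arbitrary joint law. The *component* belonging to a group $g$ is $N_g=\bigvee_{i\in g}A_iP_i$, with stage $(P_i)_{i\in g}$.

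The functions $\epsilon_v$ and the groups are called *sources*. They are mutually independent. A *model* is a choice of a law for each source.

A Bayesian network has free nodes with one stage for each parent configuration. With tree-structured tables, the stages are the leaves. In a labeled graph, a label states that an edge vanishes at given values of the other parents, and the stages are the classes of parent configurations that the labels join. Definition 1 allows any partition into stages.

For a sufficient-cause node, a single group gives the dependent co-causes of [21], while groups of size one give independent co-causes, as in the noisy-OR model. We call $A_0$ the *background cause*. Any node may be unobserved.

The *principal source* of $v$ is $\epsilon_v$, or the group containing $A_0$. When the co-causes in all other groups of $v$ are zero, the principal source can be set so as to force any chosen value of $v$.

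DEFINITION 2. A *stratum* $c$ assigns values to a set $C$ of nodes. For pairwise disjoint $X$, $Y$, $S$ and $C$, the *statement* $X\perp Y\mid c,S$ says that $X$ and $Y$ are independent given $S$ and the event $C=c$. It holds vacuously if that event has probability zero. A statement is *valid* if it holds in every model.

We place the components of a node immediately before it in the ordering, and allow them to appear in the intermediate steps of a derivation. Elsewhere "node" does not include components.

DEFINITION 3. The *local statements* are the following, where $c$ is any stratum of the nodes preceding $v$.

(L1) If $s_v$ is constant on $c$, then $v$ is independent, given $c$, of the remaining nodes preceding $v$.

(L2) If the stage of a component $N$ of $v$ is constant on $c$, then $N$ is independent, given $c$, of the remaining nodes preceding $v$ together with the earlier components of $v$.

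A statement is *derivable* if it follows from local statements by these rules.

(R1) $X\perp\varnothing\mid c,S$ always holds, and $X\perp Y\mid c,S$ implies $Y\perp X\mid c,S$.

(R2) $X\cup X'\perp Y\mid c,S$ is equivalent to the pair $X'\perp Y\mid c,S$ and $X\perp Y\mid c,S\cup X'$.

(R3) $X\perp Y\mid c,S\cup\{u\}$ is equivalent to the statements $X\perp Y\mid(c,u=y),S$ for all values $y$.

(R4) For a sufficient-cause node $v$, the condition $v=0$ in a stratum may be exchanged for the conditions $N=0$ on all components $N$ of $v$.

Rules (R1) and (R2) are the semigraphoid rules. Reasoning by cases, (R3), is used in [3, 4], and (R4) corresponds to Corollary 1 of [21]. All four rules are sound. The local statements are valid because a node or component is a function of its stage and its own sources. By (R3), it is enough to study statements with $S=\varnothing$.

DEFINITION 4. Let $t$ be a node or a component. An edge $u\to t$ is *active* at a configuration $z$ if changing the value of $u$ alone can change the stage of $t$. A node $u\notin C$ is a *$c$-ancestor* of $t$ if either $u=t$, or there is a directed path from $u$ to $t$ such that:

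- no intermediate node is in $C$;
- all edges are active at one configuration that extends $c$.

We write $\mathrm{an}_c(t)$ for the set of $c$-ancestors of $t$.

For a sufficient-cause node, an edge from $u$ is active exactly when $u$ occurs in a conjunction whose other conditions are all met.

DEFINITION 5. The *atoms* of $c$ are the nodes of $C$, except that a sufficient-cause node fixed at 0 is replaced by its components. The sets $X$ and $Y$ are *connected* given $c$ if there is a sequence $t_0,\ldots,t_k$ with $t_0\in X$, $t_k\in Y$ and all other terms atoms, such that
$$\mathrm{an}_c(t_{i-1})\cap\mathrm{an}_c(t_i)\ne\varnothing\qquad(i=1,\ldots,k).$$
Otherwise they are *separated* given $c$.

Equivalently, $X$ and $Y$ are separated if $X$, $Y$ and the atoms can be divided into two *sides*, one containing $X$ and the other $Y$, that have no $c$-ancestor in common. For an ordinary Bayesian network, Definition 5 is the formulation of $d$-separation by walks whose colliders lie in $C$.

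EXAMPLE 1. In the first example of the Introduction, $E$ is not an ancestor of $D$ in the sense of Definition 4, so $E$ and $D$ are separated given the empty stratum. In the second, $E$ is an ancestor of $D$ through a configuration with $W=0$, and of $D'$ through one with $W=1$. Thus $D$ and $D'$ are connected.

**3. Separation and the completeness of the rules.** We can now state the main result.

THEOREM 1. *For any diagram, any stratum $c$, and any disjoint sets of nodes $X$ and $Y$ outside $C$, the following are equivalent:*

(i) *$X\perp Y\mid c$ is valid;*

(ii) *$X$ and $Y$ are separated given $c$;*

(iii) *$X\perp Y\mid c$ is derivable.*

*Moreover, in Lebesgue almost every model, the statements that hold are exactly the valid ones.*

Two lemmas are needed. The first is the factorization theorem of [5, 12], and we include its proof for convenience.

LEMMA 1. *Let $K$ be a nonempty subset of a finite product $\Omega=\prod_j\Omega_j$. Let $\phi$ and $\psi$ be functions on $\Omega$ that are independent given $K$ under every product law. Then the indices can be split into sets $J_1$ and $J_2$ so that $K=K_1\times K_2$ accordingly and, on $K$, the function $\phi$ depends only on the coordinates in $J_1$ and $\psi$ only on those in $J_2$.*

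PROOF. For $B\subseteq\Omega$, put $p_B=\sum_{\omega\in B}\prod_jx_{j,\omega_j}$. This polynomial is homogeneous of degree one in each set of indeterminates $x_{j,\cdot}$. The hypothesis therefore gives, for all values $a$ and $b$, the polynomial identity
$$p_K\,p_{K\cap\{\phi=a,\psi=b\}}=p_{K\cap\{\phi=a\}}\,p_{K\cap\{\psi=b\}}.$$
Any factor of a nonzero $p_B$ is homogeneous of degree zero or one in each set $x_{j,\cdot}$. Hence the irreducible factors of $p_K$ involve disjoint blocks of indices, and $K$ is the product of their supports.

Let $q$ be one of these factors. If $q$ divides $p_{K\cap\{\phi=a\}}$ for every $a$, then each set $K\cap\{\phi=a\}$ is the support of $q$ times a set in the other coordinates. So $\phi$ does not depend on this block within $K$, and we put the block in $J_2$. Otherwise, since $q$ is prime, the identity shows that $q$ divides $p_{K\cap\{\psi=b\}}$ for every $b$. Then $\psi$ does not depend on the block within $K$, and we put it in $J_1$. □

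The second lemma shows that an active path can always be made to transmit a change, although other paths might have been expected to cancel it. Consider the intervention that sets $C$ to $c$. Under it, the value of each node outside $C$, and the stage of every node and component, is a function of the sources of the nodes outside $C$.

LEMMA 2. *Suppose that $u\in\mathrm{an}_c(t)$ and $u\ne t$. Then two settings of the sources, differing only in the principal source of $u$, give $t$ different stages under the intervention.*

PROOF. A *history* assigns values, consistent with $c$, to an initial segment of the nodes preceding $t$. For histories of the same length, write $h\sim h'$ if they lead to the same stage of $t$ for every setting of the later sources, the nodes of $C$ being set to $c$. This is an equivalence relation. If $v\notin C$ is the node following $h$, call $v$ *needed at $h$* when $hy\not\sim hy'$ for some values $y$ and $y'$.

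Suppose that $h\sim h'$ and that the next node $v$ precedes $t$. Then the following hold.

(a) $hy\sim h'y$ for every value $y$ consistent with $c$.

(b) If $v\notin C$ and $s_v(h)\ne s_v(h')$, then $v$ is not needed at $h$.

Part (a) is immediate for $v\in C$, and otherwise holds because the sources of $v$ can force the value $y$. For (b), the source of a free node can produce any pair of values $(y,y')$ in two distinct stages. Hence $hy\sim h'y'$, and $h'y'\sim hy'$ by (a). For a sufficient-cause node, switch on just one co-cause, whose conjunction differs between $h$ and $h'$. This gives $h0\sim h'1$ or $h1\sim h'0$, and either one, with (a), gives $h0\sim h1$.

Now let $u=v_0\to\cdots\to v_k=t$ be a path as in Definition 4, active at $z$. Let $h_j$ be the restriction of $z$ to the nodes preceding $v_j$. We show by descending induction that $v_j$ is needed at $h_j$ for each $j<k$.

Suppose that $v_j$ is not needed at $h_j$. Change its value in $z$ so as to change the stage of $v_{j+1}$, and let $h'_{j+1}$ be the resulting history. Repeated use of (a) gives $h_{j+1}\sim h'_{j+1}$. If $j+1=k$, this is impossible, because the two histories give $t$ different stages. If $j+1<k$, then (b) says that $v_{j+1}$ is not needed at $h_{j+1}$, contrary to the inductive hypothesis.

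Thus $h_0y\not\sim h_0y'$ for some values $y$ and $y'$ of $u$. Set the earlier sources so as to force $h_0$, and the later sources so as to distinguish $h_0y$ from $h_0y'$. Set any nonprincipal sources of $u$ to zero, and let the principal source force first $y$ and then $y'$. □

PROOF OF THEOREM 1. We have already seen that (iii) implies (i).

*(i) implies (ii).* For $v\notin C$, let $\widetilde v$ be its value under the intervention. For an atom $t$, let $K_t$ be the event that $t$, computed from its own sources and its stage under the intervention, takes the value required by $c$. Induction along the ordering shows that the event $K=\{C=c\}$ equals $\bigcap_tK_t$, and that $v=\widetilde v$ on $K$.

Each atom $t$ has one source, its *guarantor*, that can be set so as to ensure $K_t$ whatever the other sources are. For a node this is the principal source. For a component it is the group, with all co-causes set to zero. The sources belonging to $t$ affect no $\widetilde v$ and no other $K_{t'}$. In particular, $K$ is nonempty. Apply Lemma 1, with $\phi=X$ and $\psi=Y$, to split the sources into $J_1$ and $J_2$.

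Fix the sources of all atoms so as to ensure $K$. This does not affect $\widetilde X$ or $\widetilde Y$, and it leaves the other sources free. It follows that, on the whole sample space, $\widetilde X$ depends only on $J_1$ and $\widetilde Y$ only on $J_2$.

Next, fix in this way the sources of all atoms other than $t$. The resulting section of $K$ is $K_t$, so $K_t$ is also a product across $J_1$ and $J_2$. Suppose that its guarantor lies in $J_1$. Some value of the guarantor ensures $K_t$ for all values of the sources in $J_2$. The second factor of $K_t$ is therefore the whole space, and $K_t$ depends only on $J_1$. We put $t$ on side 1 in this case, and on side 2 in the symmetric case. We put $X$ on side 1 and $Y$ on side 2.

Let $t$ be on side $i$ and let $u\in\mathrm{an}_c(t)$. We claim that the principal source of $u$ can change $\widetilde t$, when $t\in X\cup Y$, or the occurrence of $K_t$, when $t$ is an atom. This is clear if $u=t$. Otherwise, by Lemma 2, it can change the stage of $t$. The sources of $t$ can then be chosen to give different results in the two stages. For a free node we prescribe two different values, one of them the required value if $t$ is an atom. In the other cases we switch on just one co-cause, whose conjunction differs. This proves the claim, so the principal source of $u$ lies in $J_i$. The two sides therefore have no $c$-ancestor in common.

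*(ii) implies (iii).* As in [22], we argue by induction on the last item $t$ that occurs in the statement. The induction also covers statements of one further form. In these, $t$ is a component of a node $v$, and all other items are nodes preceding $v$ or earlier components of $v$. Any component in the stratum is fixed at 0, and only $t$ may be a component outside it. Separation is defined as before, with the components in the stratum counted as atoms.

If $X$ or $Y$ is empty, (R1) applies. Otherwise there are two cases.

*Case 1: $t$ lies in $X$ or $Y$.* By symmetry, let $t\in X$. We use a second induction, on the number of nodes preceding $t$ that $c$ does not fix.

Suppose first that the stage of $t$ is constant on $c$. A local statement and (R1)–(R3) give $t\perp Y\mid c,X\setminus\{t\}$. The sets $X\setminus\{t\}$ and $Y$ are separated given $c$, so $X\setminus\{t\}\perp Y\mid c$ is derivable by the main induction. Rule (R2) combines the two statements.

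Suppose now that the stage is not constant on $c$. Let $u$ be the *first* node outside $C$ on which the stage of $t$, restricted to $c$, depends. Then
$$\mathrm{an}_c(u)\subseteq\mathrm{an}_c(t).\tag{1}$$
To see this, take a path to $u$ that is active at a configuration $z$ extending $c$. Its activity depends only on the values of nodes preceding $u$. On $c$, the stage of $t$ does not depend on those values. We can therefore alter $z$ at $u$ and at later nodes outside $C$ so as to activate $u\to t$, while keeping the path active.

By (1), $u\notin Y$, and $u$ may be placed on the side of $t$. Thus $\{u\}$ and $Y$ are separated given $c$. The statement $u\perp Y\mid c$ involves only items preceding $t$, so it is derivable.

Now fix a value $y$ of $u$, and let $c'=(c,u=y)$. Passing from $c$ to $c'$ can only shrink the sets of ancestors. The new atoms, which are $u$ or its components, have all their $c'$-ancestors in $\mathrm{an}_c(u)$. By (1), they too may be placed on the side of $t$. Hence $X\setminus\{u\}$ and $Y$ are separated given $c'$, and $X\setminus\{u\}\perp Y\mid c'$ is derivable by the second induction. As this holds for every $y$, rules (R3) and (R2) give $X\cup\{u\}\perp Y\mid c$, and then $X\perp Y\mid c$.

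*Case 2: $t$ lies in the stratum.* If $t$ is a sufficient-cause node fixed at 0, apply (R4). The atoms are unchanged and the last item becomes earlier, so the main induction applies.

Otherwise $t$ is an atom, say on the side of $X$. Let $c'$ be $c$ with $t$ omitted. Since $t$ is last, no set of ancestors changes, except that $t$ may enter its own. Thus $X\cup\{t\}$ and $Y$ are separated given $c'$. Case 1 derives $X\cup\{t\}\perp Y\mid c'$, and (R2) and (R3) give $X\perp Y\mid c$.

Finally, each statement is a system of polynomial equations in the laws of the sources. An invalid statement therefore holds only on a null set, and there are finitely many statements. □

**4. Algorithms and earlier systems of rules.** Theorem 1 gives a procedure for finding all independencies in a stratum. One computes the sets $\mathrm{an}_c(t)$ and then tests connectivity in an undirected graph. For $n$ binary nodes, running through the configurations takes time $2^{O(n)}$, apart from a polynomial factor in the input size. Alternatively, each question of the form "$u\in\mathrm{an}_c(t)$?" is a single satisfiability problem. We suppose here that stages can be evaluated in polynomial time, as they can for tables, trees and lists of conjunctions.

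THEOREM 2. *Deciding whether $X\perp Y\mid c$ is valid is coNP-complete. It remains so when all nodes are sufficient-cause nodes with at most four parents.*

PROOF. By Theorem 1, invalidity is certified by a sequence as in Definition 5 without repetitions, together with two paths and two configurations for each consecutive pair. This certificate has polynomial size and can be checked in polynomial time.

For hardness, take a formula with $m$ clauses of at most three literals each. Make each of its variables a root, add a root $V_0$, and put
$$V_j=A_{j,0}\vee\bigvee_{\ell\text{ in clause }j}A_{j,\ell}\,V_{j-1}\,\ell\qquad(j=1,\ldots,m).$$
The edge $V_{j-1}\to V_j$ is active exactly when clause $j$ is true. So $V_0\perp V_m$ is valid exactly when the formula is unsatisfiable. □

Hardness for labeled graphs was proved in [3]. The construction above relies on conjunctions that contain complements. Without them the problem is easy.

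COROLLARY 1. *Suppose that all nodes are sufficient-cause nodes and that no conjunction contains a complement. Delete each conjunction containing a node that $c$ fixes at 0. Replace each node fixed at 0 by its components. Keep only the edges that correspond to the remaining conjunctions. Then $X\perp Y\mid c$ is valid if and only if $X$ and $Y$ are $d$-separated by the atoms of $c$ in the resulting graph.*

PROOF. Consider the edges leaving nodes outside $C$. The configuration that equals 1 outside $C$ activates all those that are kept, and no configuration extending $c$ activates any other. The $c$-ancestors are thus the ordinary ancestors along paths with no intermediate node in $C$. Definition 5 is then $d$-separation in the new graph. □

In this monotone setting, then, the method of [21] is complete once the sufficient causes excluded by the stratum have been removed. The test takes linear time [8].

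Suppose next that all nodes are free and each stage is described by a stratum, as with the trees of [2]. The distributions of the diagram are then exactly those satisfying one local statement for each stage. The other local statements follow from these by (R1)–(R3). Theorem 1 says that (R1)–(R3) derive *every* independence within a stratum that these statements logically imply.

For labeled graphs, one might instead begin with the local Markov statements and one statement for each edge label, as in [3]. The next example shows that this is not enough, whether or not distributions are required to be positive.

EXAMPLE 2. Take binary roots $W$, $E$ and $E'$, and four further binary nodes:

- $M$, with parents $E,E'$;
- $F$, with parents $W,E,M$;
- $F'$, with parents $W,E',M$;
- $D$, with parents $F,F'$.

The labels state, for all values $m$ and $e$, that
$$F\perp E\mid(W=0,M=m),\qquad F\perp M\mid(W=0,E=e),$$
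and likewise for $F'$ and $E'$.

For positive distributions, these imply $F\perp E\mid W=0$. That conclusion cannot be derived from them by sound rules, since it fails when $F=M=E$.

If all distributions are admitted, the statements imply $E\perp E'\mid W=0,\{D\}$. Indeed, given $W=0$, the probability that $F=1$ given its parents is almost surely both a function of $E$ and a function of $M$. If it is not constant, then the binary variable $M$ is a nonconstant function of $E$. The same holds for $F'$ and $E'$. The two cannot both occur, because $E$ and $E'$ are independent. If, say, the probability for $F'$ is constant, then $E'$ is independent of $(E,F,F',D)$ given $W=0$, and the conclusion follows.

This conclusion is not derivable by (R1)–(R3) either. Let $E$ and $E'$ be fair coins, and put $M=(E,E')$, $F=E$, $F'=E'$ and $D=E+E'\bmod2$. Read "$M=m$" in a stratum as "for each value of $M$ with first coordinate $m$." Under this reading the rules remain sound and the initial statements are true, but the conclusion is false.

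The remedy is to use (L1), which supplies a statement for every stratum lying within a stage. Theorem 1 then gives completeness for the positive distributions of any labeled graph.

**5. Deterministic sufficient causes.** Definition 1 gives every sufficient-cause node a background cause, and every conjunction a co-cause. We now drop both requirements. A *general structure* has binary roots, divided into independent groups with arbitrary laws. Each other node is a conjunction or disjunction of earlier nodes and their complements. This includes examples such as $D=E_1E_2\vee E_3E_4$ from [21]. In this section the sets in a statement may overlap.

We use two kinds of axioms. The first says that the roots in two disjoint collections of groups are independent. The second says that $X\perp Y\mid c,S$ whenever $S$ logically determines $X$ within $c$. To (R1)–(R3) we add two rules.

(R5) New conjunction and disjunction nodes may be added to the structure.

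(R6) Two strata satisfied by the same values of the roots may be exchanged.

The side conditions involve only propositional logic. Part (i) below is a direct consequence of Lemma 1. Part (ii) shows that Theorem 1 cannot be expected to extend in its graphical form.

THEOREM 3. (i) *These axioms and rules are sound and complete for general structures.*

(ii) *Unless the polynomial hierarchy collapses, invalid statements about general structures do not all have certificates that can be checked in polynomial time.*

PROOF. (i) Soundness is clear. Let $X\perp Y\mid c$ be valid. If $c$ is impossible, this statement is an axiom of the second kind. Otherwise, Lemma 1 splits the roots into unions of groups $R_1$ and $R_2$, with $\{C=c\}=K_1\times K_2$. Use (R5) to add nodes $D_1$ and $D_2$ indicating $K_1$ and $K_2$.

Since $R_i$ determines $D_i$, the axiom $R_1\perp R_2$ and (R2) give $R_1\cup\{D_1\}\perp R_2\cup\{D_2\}$. Rules (R2) and (R3) give $R_1\perp R_2\mid(D_1=1,D_2=1)$, and (R6) gives $R_1\perp R_2\mid c$. Within $c$, the set $R_1$ determines $X$ and $R_2$ determines $Y$. Further applications of (R2) give $X\perp Y\mid c$.

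(ii) Given a formula $\varphi(y_2,\ldots,y_{m-1})$, take independent roots $y_1,\ldots,y_m$. Let $K$ consist of the two constant vectors, the vectors with $y_1=1$ and $y_m=0$ that satisfy $\varphi$, and the complements of the latter vectors. A structure of polynomial size has a node $D$ indicating $K$. Consider the statement $y_1\perp y_m\mid D=1$.

If $\varphi$ is unsatisfiable, then $y_1=y_m$ on $K$, and the statement is invalid. If $\varphi$ has exactly one solution, let $I$ be the set of positions of the ones in the corresponding vector with $y_1=1$ and $y_m=0$. Then $K$ is the set of vectors that are constant on $I$ and constant off $I$. This is a product set, and the statement is valid.

Valiant and Vazirani [20] give a randomized polynomial-time map from a formula to a list of formulas with two properties. All are unsatisfiable if the input is unsatisfiable. With probability at least $2/3$, one has exactly one solution if the input is satisfiable. Certificates of invalidity would therefore place coNP in AM, and this collapses the polynomial hierarchy [1]. □

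**6. Identification of causal effects.** We return to Definition 1 and suppose that some nodes are unobserved. An effect $P(y\mid\mathrm{do}(x))$ is *identified* if it agrees in any two models with positive conditional probabilities that give the same law to the observed nodes.

For ordinary graphs with unrestricted hidden variables, identification is decidable in polynomial time and the do-calculus is complete [16]. For labeled graphs, Tikka, Hyttinen and Karvanen [18] proved NP-hardness of non-identifiability and proposed an extended calculus. In view of Theorem 1, one might hope that this calculus becomes complete once it is supplied with every valid independence. It does not. (An incompleteness result for the do-calculus in a different identification problem is given in [9].)

DEFINITION 6. An *elementary formula* computes a quantity from observed probabilities and constants by addition, subtraction, multiplication and division. Each divisor must equal, throughout the model, a conditional probability of one event given another. These events may concern any nodes and may be taken under an intervention.

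Every step of the do-calculus, or of the calculus of [18], equates, adds, subtracts, multiplies or divides conditional probabilities. Whatever these calculi derive therefore has an elementary formula.

THEOREM 4. *Consider diagrams with binary free nodes whose stages are given by edge labels.*

(i) *Deciding whether an effect is identified is hard for the universal theory of the reals. Unless* P = NP, *it cannot be decided in time $2^{O(n)}$ for $n$ nodes.*

(ii) *Some identified effect has no elementary formula. In particular, the calculus of* [18] *is incomplete.*

PROOF. *The diagram.* A *block* is a set of binary nodes, joined by a complete acyclic graph and treated as one variable. The observed variables are binary nodes $S$ and $D$ and blocks $T$, $E$ and $F$. There are two unobserved root blocks, $U_1$ with the range of $E$ and $U_2$ with the range of $(F,D)$.

Fix a partition of the pairs $(e,f)$ into classes $\Gamma_t$, indexed by the values of $T$. Classes may be empty, and we require $\Gamma_{t_0}=\varnothing$ for some $t_0$. The mechanisms are as follows.

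- $S$ is a root, and $T$ has parents $U_1,U_2$.
- $E$ has parents $S,U_1$, and $F$ has parents $S,U_2$. The edges from $U_1$ and $U_2$ vanish when $S=0$.
- $D$ has parents $S,T,E,F,U_2$. The edges from $T,E,F$ vanish when $S=0$. The edge from $S$ vanishes when $(E,F)\notin\Gamma_T$. The edge from $U_2$ vanishes when $S=1$ and $(E,F)\in\Gamma_T$.

Let $E^*$ and $F^*$ be the values that $E$ and $F$ would take if $S=1$. Let $D^*$ be the value that $D$ would take if $S=0$. Then $E^*$ is independent of $(F^*,D^*)$, and $D=D^*$ unless $S=1$ and $(E,F)\in\Gamma_T$. Write $r$ for the law of $(T,E^*,F^*,D^*)$, and put
$$\theta_e=P(E^*=e),\qquad\mu_f=P(F^*=f,D^*=1).$$
The effect of interest is
$$P(F=f_0,D=1\mid\mathrm{do}(S=1,T=t_0))=\mu_{f_0}.$$
The observed law determines the laws of $(T,E^*,F^*)$ and $(T,D^*)$, and the values $r(t,e,f,1)$ for $(e,f)\notin\Gamma_t$. Conversely, it is determined by these and by the *remaining probabilities*: the law of $S$, the laws of $E$ and $F$ when $S=0$, and the law of $D$ in the exceptional configurations.

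*A linear system.* We claim that $\mu_{f_0}$ is identified if and only if, for every positive probability vector $\theta$, every solution $\delta$ of
$$\sum_{(e,f)\in\Gamma_t}\theta_e\delta_f=0\qquad\text{for all }t\tag{2}$$
has $\delta_{f_0}=0$.

Two models with the same observed law have the same $\theta$. Let $\delta$ be the difference between their vectors $\mu$. We have $\sum_tr(t,e,f,1)=\theta_e\mu_f$, and the two models can differ only in the term with $(e,f)\in\Gamma_t$. They therefore differ in that term by $\theta_e\delta_f$. Since they agree on $P(T=t,D^*=1)$, equation (2) follows. This proves sufficiency.

For necessity, consider the following family of models. The variables $E^*$ and $(F^*,D^*)$ are copies of $U_1$ and $U_2$, with each bit flipped independently with a fixed probability $\eta\in(0,1/2)$. The remaining probabilities are uniform. The parameters are the laws $\alpha$ of $U_1$ and $\beta$ of $U_2$, and the conditional law $\tau$ of $T$.

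The map from the law of $(T,U_1,U_2)$ to $r$ is linear and invertible, and it acts separately on the last two coordinates. Hence $U_1$ and $U_2$ are independent exactly when $E^*$ and $(F^*,D^*)$ are. For a solution $\delta$ of (2), put
$$r_\varepsilon(t,e,f,d)=r(t,e,f,d)+\varepsilon(2d-1)\,\theta_e\delta_f\,1_{(e,f)\in\Gamma_t}.\tag{3}$$
Summing over $t$ shows that (3) preserves $\theta$ and the required independence, and changes $\mu$ by $\varepsilon\delta$. By (2), it preserves the observed law.

Given a positive $\theta$, start with $T,E^*,F^*,D^*$ independent, $E^*$ having law $\theta$ and the others uniform. For small $\eta$ and then small $\varepsilon$, both $r$ and $r_\varepsilon$ arise from positive parameters. This proves the claim.

*Encoding a polynomial.* Let $p(x_1,\ldots,x_k)$ be written as a sum of monomials of degree at most four, with coefficients $\pm1$ and repetitions allowed. We encode $p$ by a linear system, in the manner of [19]. Give $E$ the values $0,1,\ldots,k$, together with further values as needed, and put $x_i=\theta_i/\theta_0$. We use two kinds of classes.

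- For a new value $e$ and a new value $f'$, the class $\{(e,f),(e,f')\}$ imposes $\delta_{f'}=-\delta_f$.
- If $f'$ has just been created in this way and $f''$ is new, the class $\{(i,f'),(0,f'')\}$ imposes $\delta_{f''}=-x_i\delta_{f'}$.

Starting from $f_0$, these steps produce, for each signed monomial $m_j$, a distinct value $f_j$ with $\delta_{f_j}=m_j(x)\delta_{f_0}$. For one more new value $e$, the class consisting of all pairs $(e,f_j)$ then imposes
$$p(x)\,\delta_{f_0}=0.$$
The classes constructed so far are disjoint. Add an unused value $f_*$ of $F$, enlarge the ranges to powers of two, and put all unused pairs in one last class. Its equation can always be solved for $\delta_{f_*}$, whose coefficient is $\sum_e\theta_e=1$.

Thus (2) has a solution with $\delta_{f_0}\ne0$ exactly when $p(x)=0$. By the claim, the effect is identified exactly when $p$ has no zero with all coordinates positive.

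*Proof of* (i). Solvability of a system of equations of the forms $a+b=c$, $ab=c$ and $a=1$ is complete for the existential theory of the reals, and in particular NP-hard; see [15]. Take the sum of the squared residuals, and write each variable as a difference of two positive variables. This gives a polynomial $p$ of the required form. If $p$ has length $L$, the diagram has $O(\log L)$ nodes and can be written down in polynomial time. Both assertions of (i) follow.

*Proof of* (ii). Take $p=1+x_1^2$. The effect is then identified. Suppose that it has an elementary formula.

In the family above, the probability of each possible event, with or without an intervention, is a nonzero real polynomial in $(\alpha,\beta,\tau)$ of degree at most one in $\alpha$. The quantities $\theta_0$ and $\theta_1$ are affinely independent affine functions of $\alpha$. No such probability can vanish on the whole complex hyperplane $\theta_1=\sqrt{-1}\,\theta_0$. If it did, it would also vanish on the conjugate hyperplane. It would then be divisible by $\theta_0^2+\theta_1^2$, which has degree two in $\alpha$.

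We may therefore choose complex parameters on this hyperplane at which none of these finitely many probabilities vanishes. At this point $p(x)=0$, so (2) has a solution with $\delta_{f_0}=1$. For small $\varepsilon\ne0$, formula (3) gives a second complex parameter point. It has the same observed probabilities and a different value of $\mu_{f_0}$, and again none of the probabilities vanishes.

Each step of the elementary formula is an identity between rational functions of the parameters, so it remains an identity over the complex numbers. No divisor has a zero or a pole at either point. The formula therefore returns $\mu_{f_0}$ at both points. This is impossible, since its inputs at the two points are the same. □

The effect in part (ii) is recovered by solving a linear system, and the solution requires division by $\theta_0^2+\theta_1^2$. This quantity is always positive, but it is not among the probabilities by which an elementary formula may divide.

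**7. Discussion.** For diagrams with free nodes and background causes, independence within strata has the same three descriptions as ordinary conditional independence on a directed acyclic graph: by validity, by paths and by derivations. The only change to $d$-separation is in the meaning of "ancestor," together with the splitting of an absent outcome into its components. For general deterministic structures, complete rules remain available, but they must be allowed to express the product decomposition of Lemma 1, which we have done by adding nodes.

Several questions remain. We do not know whether a finite system of rules can be complete for general structures without adding nodes. We have considered only finitely many values and stages, and mechanisms that switch according to a continuous variable would need a different argument. Finally, Theorem 4 rules out a general elementary calculus for identification, but its construction ties a mechanism across a complicated set of strata. It would be useful to know which natural classes of sufficient causation structures avoid this behavior.
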